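\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\bu}{\mathbf u}
\newcommand{\bd}{\mathbf d}
\newcommand{\bP}{\mathbf P}

\begin{document}
\title[Dirac equations near the charge class]{Sharp conditional global well-posedness and non-uniqueness near the charge class for Dirac equations with Hartree-type nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the massive Dirac equation with a Hartree nonlinearity of Yukawa type. In three dimensions we prove conditional large-data global well-posedness and scattering, with no angular regularity, for data with $\log^{1/2}(2+|D|)\psi_0\in L^2$. The exponent $1/2$ is optimal. For every smaller exponent, and in particular in the critical space $L^2(\R^3)$, there are arbitrarily small data with two different global scattering solutions. In two dimensions we prove global well-posedness for all $L^2$ data.
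\end{abstract}
\maketitle

\section{Introduction}

We are concerned with the Cauchy problem
\[
-i\gamma^\mu\partial_\mu\psi+\psi=[V*(\psi^\dagger\gamma^0\psi)]\psi,\qquad \psi(0)=\psi_0,
\]
on $\R^{1+d}$, $d=2,3$. The $\gamma^\mu$ are the standard Dirac matrices, as in \cite{CHL2}. The potential is given by $\widehat V=(b^2+|\xi|^2)^{-1}$ with $b>0$, up to an irrelevant constant if $d=2$. Thus $V=e^{-b|x|}/(4\pi|x|)$ if $d=3$. With $\beta=\gamma^0$, $\alpha_j=\gamma^0\gamma^j$, $D=-i\nabla$ and $H=\alpha\cdot D+\beta$, the equation reads
\begin{equation}\label{eq}
(\partial_t+iH)\psi=i\phi\beta\psi,\qquad \phi=V*(\psi^\dagger\beta\psi).
\end{equation}
The charge $\|\psi\|_2^2$ is conserved, and $L^2(\R^3)$ is the scaling-critical space.

For $d=3$, Tesfahun \cite{Tes} and Yang \cite{Yang} proved small data scattering in $H^s$, $s>0$. Yang also showed that the flow is not $C^3$ for $s<0$, and left $s=0$ open. Cho, Hong and Lee \cite{CHL1} reached the space $L^{2,\sigma}$ of $L^2$ functions with $\sigma>0$ angular derivatives; see also \cite{Hong}. The recent account in \cite{Cho} lists these as the best known results. For $d=2$, small $L^2$ data scatter \cite{CL}, and large $H^s$ data, $s>0$, give global solutions \cite{GS}.

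\subsection{Bounded dispersive norm condition}
Following Candy and Herr \cite{CH1}, Cho, Hong and Lee \cite[Theorem 1.1]{CHL2} treat large data. Their theorem says that a maximal solution is global and scatters if it is bounded in $L^{2,\sigma}$ and a dispersive norm $\mathbf D^{-1/2,\sigma}$ is finite. Here $\sigma>0$ if $d=3$ and $\sigma=0$ if $d=2$. We determine what happens in three dimensions when $\sigma=0$. Put
\[
\|f\|_{\cH^s}=\|\log^s(2+|D|)f\|_2,\qquad \|\psi\|_{\mathbf D(I)}=\|\langle D\rangle^{-1/2}\psi\|_{L^4(I\times\R^3)}.
\]
Then $\cH^0=L^2$, every $\cH^s$ contains all Sobolev spaces of positive order, and $\mathbf D$ is weaker than $\mathbf D^{-1/2,\sigma}$. As in \cite{CHL2}, a \emph{strong solution} is a limit in $C_{\rm loc}(I;\cH^s)$ of classical ($H^{10}$-valued) solutions.

\begin{thm}\label{main}
Let $d=3$ and $s\ge\frac12$. Every $\psi_0\in\cH^s$ has a unique maximal strong solution $\psi\in C(I^*;\cH^s)$, and the dependence on $\psi_0$ is locally Lipschitz. There is $\varepsilon_0=\varepsilon_0(b)>0$ such that, if
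\begin{equation}\label{tail}
\lim_{L\to\infty}\sup_{t\in I^*}\|1_{|D|>L}\psi(t)\|_{\cH^{1/2}}\le\varepsilon_0,
\end{equation}
then $I^*=\R$. In that case $\psi$ scatters in $\cH^s$ as $t\to\pm\infty$ if and only if $\|\psi\|_{\mathbf D(\R)}<\infty$.
\end{thm}

Condition \eqref{tail} holds if $\psi$ is bounded in some $\cH^{s'}$ with $s'>\frac12$. It also holds for every global scattering solution. Global existence needs no dispersive hypothesis. Our second theorem shows that the half logarithm cannot be lowered.

\begin{thm}\label{nonu}
Let $d=3$, $0\le s<\frac12$ and $\varepsilon>0$. There are a compactly supported $\psi_0$ with $\|\psi_0\|_{\cH^s}<\varepsilon$ and two strong solutions $\psi,\psi'\in C(\R;\cH^s)$ with datum $\psi_0$, such that $\psi(t_n)\ne\psi'(t_n)$ for a sequence $t_n\downarrow0$. Both solutions have finite $\mathbf D(\R)$ norm and scatter in $\cH^s$.
\end{thm}

So \eqref{eq} is well-posed in $\cH^s$, $s\ge0$, exactly when $s\ge\frac12$. The endpoint question of \cite{Yang} has a negative answer: the smooth flow has no continuous extension to any neighbourhood of $0$ in $L^2(\R^3)$. Uniqueness fails even under both hypotheses of \cite{CHL2} with $\sigma=0$. In the plane, on the other hand, global existence needs no hypothesis.

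\begin{thm}\label{two}
For $d=2$, \eqref{eq} is globally well-posed in $L^2(\R^2)$ for data of any size.
\end{thm}

The spaces $\cH^{1/2}$ and $L^{2,\sigma}$ are not nested, so Theorem \ref{main} does not contain the case $\sigma>0$ of \cite{CHL2}. We do not decide whether every $L^2(\R^3)$ solution with finite $\mathbf D$ norm is global. No estimate from \cite{CHL2} is used.

The threshold comes from the interaction of a positive and a negative energy wave of nearly the same frequency $\lambda$, which was singled out in \cite{Hong}. For waves of charge $m$ it can have strength $m\log\lambda$. To prove Theorem \ref{nonu} we build a train of pulses that creates no potential but amplifies an oncoming wave by $m\log\lambda$ at each pulse. The tail of $V$ returns the wave instantly from the last pulse to the first, and the train becomes unstable. A four-wave interaction passes the amplified wave to a train of lower frequency. We chain infinitely many such trains. Non-uniqueness through instability goes back to \cite{JS,Vi}, and through an inverse cascade to \cite{CP}, in both cases for fluid equations.

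\subsection{Majorana condition}
The approach of \cite{CG,CH2,CHL2} also works without angular regularity. The next result includes small data.

\begin{thm}\label{maj}
Let $d=3$, $s\ge\frac12$, $|z|=1$ and $\psi_0\in\cH^s$. If
\[
\|\psi_0+z\gamma^2\psi_0^*\|_{\cH^{1/2}}\|\psi_0-z\gamma^2\psi_0^*\|_{\cH^{1/2}}\le\varepsilon_0,
\]
then the solution is global and scatters in $\cH^s$.
\end{thm}

\subsection*{Organisation}
Section \ref{s2} derives Theorem \ref{main} from Proposition \ref{multi}, which is proved in Sections \ref{s3} and \ref{s4}. Sections \ref{s5} and \ref{s6} contain Theorems \ref{two} and \ref{maj}. Section \ref{s7} derives Theorem \ref{nonu} from Proposition \ref{step}, which is proved in Sections \ref{s8} and \ref{s9}.

\subsection*{Notations}
We write $u_\lambda=P_\lambda u$, $\lambda=1,2,4,\dots$, for the inhomogeneous Littlewood--Paley pieces. The eigenvalues of $H(\xi)$ are $\pm E(\xi)$, with projections $\Pi_\pm$. We put $S(t)=e^{-itH}$ and $\cI F=\int S(t-t')F(t')\,dt'$, where the integral runs from the initial time under discussion to $t$. \emph{Spectrum} means spatial Fourier support. The radial cutoff $\chi\ge0$ equals $1$ on $B(0,2)$ and is supported in $B(0,3)$. Estimates stated forward in time also hold backward.

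\section{Proof of Theorem \ref{main}}\label{s2}

Call a weight $w$ admissible if $w(\lambda)\le C_ww(\lambda')\max(\lambda/\lambda',\lambda'/\lambda)^{1/4}$. With the seminorms $X_\lambda$ of Section \ref{s3}, set
\[
\|f\|_w^2=\sum w(\lambda)^2\|f_\lambda\|_2^2,\quad \|u\|_{X^w}^2=\sum w(\lambda)^2\|u\|_{X_\lambda}^2,\quad \|\phi\|_{Z(I)}=\sum\mu\|\phi_\mu\|_{L^2(I\times\R^3)}.
\]
We write $X^s$ when $w=\log^s(2+\lambda)$. Beyond the end of their time interval, solutions are continued as free waves and potentials by zero.

\begin{prop}\label{multi}
The spaces $X^w$ are complete. We have $\sup_t\|u\|_w\lesssim\|u\|_{X^w}$ and $\|u_\lambda\|_{L^4}\lesssim\lambda^{1/2}\|u\|_{X_\lambda}$, and $S(-t)u(t)$ has one-sided limits, also at infinity. Moreover $\|Sf+\cI F\|_{X^w}\lesssim\|f\|_w+\int\|F\|_w\,dt$, and
\begin{align}
\|\cI[\phi\beta u]\|_{X^w}&\lesssim\|\phi\|_Z\|u\|_{X^w},\label{lin}\\
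\|V*(u_\lambda^\dagger\beta v_{\lambda'})\|_Z&\lesssim(\lambda/\lambda')^{1/2}\log(2+\lambda)\|u\|_{X_\lambda}\|v\|_{X_{\lambda'}},\qquad\lambda\le\lambda'.\label{bil}
\end{align}
\end{prop}

By Schur's test, $\|V*(u^\dagger\beta v)\|_Z\lesssim\|u\|_{X^{1/2}}\|v\|_{X^{1/2}}$. The weights $w_L=\min(1,\lambda/L)^{1/8}\log^{1/2}(2+\lambda)$ are admissible uniformly in $L$. Using H\"older's inequality for the frequencies $\lambda\le L$, we get
\begin{equation}\label{split}
\|V*(u^\dagger\beta v)\|_{Z(I)}\lesssim\|u\|_{X^{w_L}}\|v\|_{X^{1/2}}+C_L\|v\|_{X^0}\sum_{\lambda\le L}\|u_\lambda\|_{L^4(I\times\R^3)}.
\end{equation}
If $u=v$, the first term can be replaced by $\|u\|_{X^{w_L}}^2$.

\subsection{Local theory}
Let $\phi\in Z(I)$ be real. By \eqref{lin} and subdivision of $I$, the linear equation $(\partial_t+iH)\psi=i\phi\beta\psi$ with datum $f$ has a unique solution $\psi_\phi\in X^w$. It is continuous in time and locally Lipschitz in $(f,\phi)$. If $\|\phi\|_Z\le c$, then $\|\psi_\phi\|_{X^w}\lesssim\|f\|_w$ and $\|\psi_\phi-Sf\|_{X^w}\lesssim\|\phi\|_Z\|f\|_w$.

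Let $\|f\|_{\cH^{1/2}}\le A$ with $A\ge1$, and suppose that
\begin{equation}\label{small}
\|V*((Sf)^\dagger\beta v)\|_{Z(I)}\le c^2A^{-3}\|v\|_{X^{1/2}}\quad\text{for all }v.
\end{equation}
Expanding $\psi_\phi=Sf+(\psi_\phi-Sf)$ shows that $\phi\mapsto V*(\psi_\phi^\dagger\beta\psi_\phi)$ is a contraction of the ball of radius $cA^{-2}$ in $Z(I)$. Since $\|f\|_{w_L}\to0$ as $L\to\infty$, \eqref{split} gives \eqref{small} on a short interval, uniformly for data near $f$. It also gives \eqref{small} on $[t_0,\infty)$ for data near $S(t_0)f$, if $t_0$ is large.

We obtain local solutions with Lipschitz dependence in $\cH^s$. Applied to translates, the Lipschitz bound propagates $H^1$ regularity. The estimate $\|\phi\psi\|_{H^k}\lesssim\|\psi\|_{H^1}^2\|\psi\|_{H^k}$ then propagates higher regularity. Classical solutions are unique. Hence our solutions are strong, and every strong solution coincides with one of them.

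\subsection{Conditional regularity}
\begin{lem}\label{cont}
Let $s\ge\frac12$. If a forward maximal solution has $\phi\in Z([t_0,t^*))$, then $t^*=\infty$, the solution scatters in $\cH^s$, and $\|\psi\|_{\mathbf D([t_0,\infty))}<\infty$.
\end{lem}
\begin{proof}
The linear theory gives $\psi\in X^s$. So the $\mathbf D$ norm is finite and $S(-t)\psi(t)$ converges as $t\to t^*$. The local theory excludes $t^*<\infty$.
\end{proof}

\subsection{Proof of global well-posedness and scattering}
By \eqref{tail} and conservation of charge, $\sup_t\|\psi(t)\|_{w_L}\lesssim\varepsilon_0$ for large $L$. On any interval $I$ with $\|\phi\|_{Z(I)}\le c$, the linear theory and \eqref{split} give
\[
\|\phi\|_{Z(I)}\le C\varepsilon_0^2+C_L\|\psi_0\|_2\min\big(|I|^{1/4}\|\psi_0\|_2,\|\psi\|_{\mathbf D(I)}\big).
\]
By continuity, $\|\phi\|_{Z(I)}\le c$ on all intervals of a fixed length, so $I^*=\R$ by Lemma \ref{cont}. If $\|\psi\|_{\mathbf D(\R)}<\infty$, the same holds on $[t_0,\infty)$ for large $t_0$, and $\psi$ scatters. Conversely, if $\psi$ scatters, then \eqref{small} holds on $[t_0,\infty)$ for large $t_0$, and Lemma \ref{cont} bounds the $\mathbf D$ norm. \qed

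\section{Preliminaries for Proposition \ref{multi}}\label{s3}

\subsection{Adapted function spaces}
Let $U^p,V^p$ be the usual spaces adapted to $S(t)$. We use the following facts from \cite[Section 2]{HHK}.
\begin{itemize}
\item $U^2\subset V^2\subset U^4$, and $L^p_t$ estimates for free waves extend to $U^p$.
\item The $U^2$ norm (respectively $V^2$ norm) of $\cI F$ is bounded by testing $F$ against the unit ball of $V^2$ (respectively $U^2$).
\item An operator with norm at most $C_2$ on $U^2$ and at most $C_4\ge C_2$ on $U^4$ has norm $\lesssim C_2(1+\log(C_4/C_2))$ on $V^2$.
\end{itemize}

Fix a small $\theta$ and a finite smooth partition of unity $R_\kappa$ into cones of aperture $\theta$. For $\Gamma=(\lambda,\kappa,\pm)$ with $\lambda\ge\theta^{-1}$, put $P_\Gamma=P_\lambda R_\kappa\Pi_\pm$. Extend $u$ by zero before the initial time and define
\[
[u]^2=\|u\|_{L^\infty L^2}^2+\big\|\partial_t|u|^2+\operatorname{div}(u^\dagger\alpha u)\big\|_{\text{measures}}.
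\]
Let $Y_\Gamma$ be the atomic space generated by the functions $u=\Pi_\pm u$ with spectrum in the support of $P_\Gamma$ and $[u]\le1$. Set
\[
\|u\|_{X_\lambda}=\|u_\lambda\|_{V^2}+\sum_{\kappa,\pm}\|P_\Gamma u\|_{Y_\Gamma}.
\]
If $(\partial_t+iH)u=F$, then
\begin{equation}\label{charge}
\partial_t|u|^2+\operatorname{div}(u^\dagger\alpha u)=2\operatorname{Re}u^\dagger F.
\end{equation}
Hence $[u]\lesssim1$ for $U^2$ atoms, and $\|u\|_{X_\lambda}\lesssim\|u_\lambda\|_{U^2}$.

\subsection{Auxiliary estimates}
For a cube $q$ of side $\mu\lesssim\lambda$, \cite[Lemma 3.1]{BH} states that $\|S(t)P_qf_\lambda\|_{L^4}\lesssim(\mu\lambda)^{1/4}\|P_qf_\lambda\|_2$. Minkowski's inequality and $V^2\subset U^4$ give
\begin{equation}\label{str}
\|P_qu_\lambda\|_{L^4_t\ell^2_qL^4_x}\lesssim(\mu\lambda)^{1/4}\|u_\lambda\|_{V^2}.
\end{equation}
This proves all of Proposition \ref{multi} except \eqref{lin} and \eqref{bil}.

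\section{Multilinear estimates I: Three spatial dimensions}\label{s4}

Consider $P_\mu(u_\lambda^\dagger\beta v_{\lambda'})$, where $u=\Pi_\pm u$ and $v=\Pi_{\pm'}v$. We call it \emph{resonant} if the signs differ and $\mu\le\theta\min(\lambda,\lambda')$. The first lemma is standard \cite{BH,Tes,Yang}.

\begin{lem}\label{nonres}
In the non-resonant case,
\[
\mu^{-1}\|P_\mu(u_\lambda^\dagger\beta v_{\lambda'})\|_{L^2}\lesssim\Big(\frac{\min(\mu,\lambda,\lambda')}{\max(\mu,\lambda,\lambda')}\Big)^{1/2}\|u_\lambda\|_{V^2}\|v_{\lambda'}\|_{V^2}.
\]
\end{lem}
\begin{proof}
If $\mu>\theta\min(\lambda,\lambda')$, then $\mu$ is comparable to the largest frequency, and the $L^4$ estimate suffices. Otherwise the signs agree and $\lambda\approx\lambda'$. Decompose into cubes of side $\mu$ with centres $\xi_q$. Only neighbouring cubes interact. We have $\|\Pi_\pm(\xi_q)\beta\Pi_\pm(\xi_q)\|=1/E(\xi_q)$, and on these cubes $\Pi_\pm(D)-\Pi_\pm(\xi_q)$ has a kernel of size $O(\mu/\lambda)$ in $L^1$. So we gain $\mu/\lambda$, and \eqref{str} finishes the proof.
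\end{proof}

The next lemma is an interaction Morawetz estimate in the style of \cite{PV,IT}.

\begin{lem}\label{trans}
Let $\Gamma,\Gamma'$ have opposite signs and cones within $C\theta$ of a unit vector, which we take to be $e_1$. Then
\[
\big\||u||v|\big\|_{L^2_{t,x_1}L^1_{x'}}\lesssim\|u\|_{Y_\Gamma}\|v\|_{Y_{\Gamma'}}.
\]
Consequently $\iint|\phi_\mu||u||v|\lesssim\mu\|\phi_\mu\|_{L^2}\|u\|_{Y_\Gamma}\|v\|_{Y_{\Gamma'}}$.
\end{lem}
\begin{proof}
Let $u,v$ be atoms, with $u$ of positive sign. Put $n_u=\int|u|^2dx'$ and $j_u=\int u^\dagger\alpha_1u\,dx'$. After mollification, differentiate $\iint_{x_1<y_1+h}n_u(t,x_1)n_v(t,y_1)$ in time. For every bounded interval $I$ and every $h$ we get
\[
\Big|\int_I\int\big(j_u\,n_v(\cdot-h)-n_u\,j_v(\cdot-h)\big)\,dx_1dt\Big|\lesssim1.
\]
Now $(1-\alpha_1)u=k*u$ with $\|k\|_1\lesssim\theta$. Hence $j_u\ge n_u-\nu*n_u$ with $\nu\ge0$ and $\|\nu\|_1\lesssim\theta^2$. Likewise $j_v\le-n_v+\nu'*n_v$. So the quantity $J=\sup_h\int_I\int n_un_v(\cdot-h)$, which is finite by Bernstein's inequality, satisfies $2J\le C+C\theta^2J$. This proves the first claim. The second follows from Bernstein's inequality in $x'$.
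\end{proof}

\begin{proof}[Proof of Proposition \ref{multi}]
Each of the $O(\log(2+\lambda))$ resonant frequencies $\mu$ contributes a constant to \eqref{bil}, by Lemma \ref{trans}. Lemma \ref{nonres} handles the others.

For \eqref{lin}, Lemma \ref{nonres} and duality bound the non-resonant terms in $U^2$. A resonant term is $g=\cI F$ with $F=P_\Gamma(\phi_\mu\beta P_{\Gamma'}u)$ and neighbouring cones. The kernel of $P_\Gamma$ is integrable and $Y_{\Gamma'}$ is translation invariant. So \eqref{charge} and Lemma \ref{trans} give
\[
[g]^2\lesssim\iint|g||F|\lesssim[g]\,\mu\|\phi_\mu\|_{L^2}\|u\|_{X_{\lambda'}}.
\]
Testing $F$ against $U^2$ atoms bounds $\|g\|_{V^2}$ in the same way. We sum in $\lambda,\lambda'$ by Schur's test, and then in $\mu$.
\end{proof}

\section{Multilinear estimates II: Two spatial dimensions}\label{s5}

For free waves $u=Sf$ and $v=Sg$ in the plane we claim that
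\begin{equation}\label{2d}
\|V*(u^\dagger\beta v)\|_{L^2_tL^\infty_x}\lesssim\|f\|_2\|g\|_2.
\end{equation}
Van der Corput's lemma in the angular direction bounds the kernel of $S(t)P_qP_\lambda$ by $C\mu(\lambda/|t|)^{1/2}$. The $TT^*$ argument then gives $\|P_qu_\lambda\|_{L^4L^\infty}\lesssim\mu^{1/2}\lambda^{1/4}\|P_qf_\lambda\|_2$. Arguing as in Lemma \ref{nonres}, a non-resonant term contributes $\max(\lambda,\lambda')^{-1/2}\|f_\lambda\|_2\|g_{\lambda'}\|_2$. The first claim of Lemma \ref{trans} holds in the plane with the same proof. With Bernstein's inequality it shows that a resonant term contributes $\mu^{-1/2}\|f_\lambda\|_2\|g_{\lambda'}\|_2$. Summation gives \eqref{2d}.

\begin{proof}[Proof of Theorem \ref{two}]
For real $\phi\in L^2(I;L^\infty)$, the linear solution $\psi_\phi$ has a source of size at most $|I|^{1/2}\|\phi\|_{L^2L^\infty}\|\psi_0\|_2$ in $L^1L^2$. By \eqref{2d} and Minkowski's inequality, $\phi\mapsto V*(\psi_\phi^\dagger\beta\psi_\phi)$ is a contraction of the ball of radius $C\|\psi_0\|_2^2$ in $L^2(I;L^\infty)$ when $|I|^{1/2}\|\psi_0\|_2^2\le c$. Lipschitz dependence, persistence of regularity and uniqueness of strong solutions follow as in Section \ref{s2}. The existence time depends only on the conserved charge.
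\end{proof}

\section{Majorana condition: Proof of Theorem \ref{maj}}\label{s6}

From now on $d=3$. The antiunitary involution $\mathcal C\psi=i\gamma^2\psi^*$ commutes with $\alpha_j$ and with $i\beta$. Let $\M$ be its real space of fixed points, so that $\mathbb C^4=\M\oplus i\M$. We say that a spinor with values in $\M$, or in $i\M$, has that \emph{type}. The linear flow with a real potential preserves types. Define
\[
\sigma(u,\eta)=2\operatorname{Re}u^\dagger\beta\eta,\qquad\Omega(\eta,h)=\operatorname{Im}\int\eta^\dagger h.
\]
Both forms vanish on two spinors of the same type.

A constant phase reduces Theorem \ref{maj} to $z=i$. Split $\psi=p+q$ by type. Both parts solve the linear equation with potential $\phi=V*\sigma(p,q)$. As long as $\|\phi\|_Z\le c$, Proposition \ref{multi} gives $\|\phi\|_Z\lesssim\|p(0)\|_{\cH^{1/2}}\|q(0)\|_{\cH^{1/2}}\lesssim\varepsilon_0$. Continuity and Lemma \ref{cont} finish the proof. \qed

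\section{Non-uniqueness: Proof of Theorem \ref{nonu}}\label{s7}

\subsection{Scales}
Fix an odd $N\ge5$ with $2s<\frac{N-2}{N-1}$. For a small $\epsilon>0$ put $B=\epsilon^{-2}$ and
\[
\lambda_n=\exp((1+\epsilon)^n),\quad\rho_n=\lambda_{n+1}/\lambda_n=\lambda_n^\epsilon,\quad R_n=\rho_n^{1/100},\quad t_n=3\rho_n/\lambda_n.
\]
Always $n\ge n_0$, and $n_0$ is chosen last and large. Exponents $C$ in $R^C$ do not depend on $\epsilon$.

When discussing generation $n$, we drop the index and rescale space and time by $\lambda=\lambda_n$, preserving the $L^2$ norm. Then the mass is $1/\lambda$, the constant $b$ becomes $b/\lambda$, $t_n=3\rho$, and $t_{n+1}\le R$. The norms $X^s$, $\cH^s$ and $Z$ are always taken in the original variables. We write $\|\sigma\|_*^2=\int\bar\sigma\,V*\sigma$. We let $\mathcal E$ be the dual space, with $\|\varphi\|_{\mathcal E}^2=\|\nabla\varphi\|_2^2+b^2\lambda^{-2}\|\varphi\|_2^2$.

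A quantity is \emph{negligible} if it is $O(R^{-k})$ for a fixed $k$ that can be taken as large as we please. A function is \emph{concentrated} on a set if it is negligible outside that set in $L^2\cap L^\infty$. If its derivatives are polynomially bounded, it is enough to check $L^2$. The product of two $L^2$-bounded functions concentrated on disjoint sets is negligible in $L^1\cap L^2$.

For $\Lambda=|\xi_0|\gtrsim1$ and $r\ll\Lambda$, the kernel of $S(t)\Pi_+\chi((D-\xi_0)/r)$ is
\begin{equation}\label{loc}
O\big(r^3\langle r\operatorname{dist}(x,\mathcal Z)\rangle^{-k}\big),\qquad\mathcal Z=B\big(t\nabla E(\xi_0),C|t|r/\Lambda\big),
\end{equation}
by non-stationary phase. If $|t|r\le\lambda^2\Lambda^2$, the same holds with $\mathcal Z=\{|x|=|t|\}$. To see this, integrate by parts radially inside the sphere and use finite speed of propagation outside it.

\subsection{Beams}
Put $\ell=R^{14}$, $T=R^{25}$ and $y=x_1+t$. Define $m$ and $K$ by
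\[
K=m\log R,\qquad mK^{N-2}=A_0,
\]
where the constant $A_0$ is fixed in Lemma \ref{inst}. Thus $K^{N-1}=A_0\log R$. Fix
\begin{itemize}
\item a nonzero $a\in C_c^\infty(0,1)$ with $a\ge0$;
\item a real Schwartz function $\mathsf F$ on $\R^2$ with $\|\mathsf F\|_2=1$ and spectrum in the unit disc;
\item a unit vector $\mathbf e\in\M$ with $\alpha_1\mathbf e=-\mathbf e$.
\end{itemize}
For $1\le j\le N$ set $a_j(y)=\ell^{-1/2}a(y/\ell-3j)\cos y$, $\mathsf F_R=R^{-10}\mathsf F(R^{-10}x')$, and
\[
u_j^0=i^{j-1}m^{1/2}a_j(y)\mathsf F_R(x')\mathbf e,\qquad u_j=\tau S(t)\sum_\pm\chi(R^{10}(D\pm e_1))\Pi_\pm u_j^0(0),
\]
with $0\le\tau\le1$. The \emph{pulses} $u_j$ alternate in type, and $u_1,u_N$ have type $\M$. Their sum $u$ is a \emph{train}. Its \emph{window} is $|t|\le T$, and its \emph{axis} is $\R e_1$.

Plancherel's theorem and stationary phase in $\xi'$ give
\begin{equation}\label{pulse}
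\|u_j\|_2\lesssim m^{1/2},\quad\|u_j\|_{L^\infty_{x_1}L^2_{x'}}\lesssim(m/\ell)^{1/2},\quad\|u_j\|_\infty\lesssim\frac{(m/\ell)^{1/2}}{R^{10}+R^{-10}|t|}.
\end{equation}
With $\bP=\frac12(1+\alpha_1)$, the function $\bP u_j$ obeys these bounds with an extra factor $R^{-10}$. By \eqref{loc}, for $|t|\le\lambda$ the pulse $u_j$ is concentrated within $CR^{11}$ of
\[
\{x_1e_1+t\omega:\ 0\le x_1-3j\ell\le\ell,\ |\omega|=1,\ |\omega+e_1|\le CR^{-10}\}.
\]
These sets are at least $\ell$ apart, as one sees by taking the scalar product of a difference with $\omega+\omega'$. During the window, $u_j$ is concentrated in the slab $\Sigma_j=\{|y-(3j+\frac12)\ell|\le\ell\}$.

A \emph{converter} with direction $v\in\mathbb S^2$ is one of the free waves $p$ of Lemma \ref{conv}. It has type $\M$, norm $\|p\|_2\lesssim1$ and spectrum in $|\xi|\approx\rho$. For $|t|\le\lambda$ it is concentrated within distance $1$ of $\{t\omega:|\omega|=1,\ |\omega-v|\approx\rho^{-1/2}\}$. Pulses and converters are called \emph{beams}.

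Let $\bd_n$ be the unit vector along $(1,0,1/n)$ for even $n$, and along $(0,1,1/n)$ for odd $n$. A \emph{generation} $u^n=u+\mathtt ap$, with $\mathtt a\in\{0,R^{-1}\}$, consists of two parts.
\begin{itemize}
\item The train $u$ is rotated so that $e_1$ becomes $\bd_n$. It is centred at $(2\rho,x_F)$, where $|x_F-\rho(\bd_{n+1}+\bd_n)|\le2\rho R^{-4}$.
\item The converter $p$ is centred at $(\rho,x_P)$, where $|x_P-\rho v|\le R^3$ and $|v-\bd_{n+1}|\le R^{-5}$.
\end{itemize}
Let $u^n_c$ be obtained from $u^n(0)$ by cutting off each beam, smoothly and with negligible error, to the $R^{12}$-neighbourhood of its concentration set. By the choice of $N$,
\begin{equation}\label{sum}
\|u^n\|_{\cH^s}\lesssim(m^{1/2}+R^{-1})\log^s\lambda_n\quad\text{decays geometrically in }n.
\end{equation}

Beams of generation $k>n$ are called \emph{old}. In the units of generation $n$ they lie within $CR+R^{-4}t$ of $t\bd$. Here $\bd=-\bd_k$ for pulses and $\bd=\bd_{k+1}$ for converters. The new train lies within $CR^{-4}(\rho+t)$ of $\rho\bd_{n+1}+(3\rho-t)\bd_n$. Also $|\bd_k-\bd_n|\gtrsim n^{-2}\gg R^{-1}$. Comparing coordinates gives the following for $0\le t\le\lambda$.
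\begin{enumerate}
\item[(G1)] The new train is at distance $\gtrsim\rho+t/n^2$ from the new converter and from all old beams.
\item[(G2)] For $t\le3\rho$, the axis of the new train is at distance $\gtrsim\rho/n^2$ from all old beams. Its $\rho R^{-4}$-neighbourhood meets the new converter only within $C\rho R^{-4}$ of $(\rho,x_P)$.
\item[(G3)] The new converter has $|t-x\cdot v|\le C(R^3+t/\rho)$, and old pulses have $x\cdot v\le t/2+CR$. For $t\le R^5$ all new beams lie in $|x|\gtrsim R^{50}$.
\end{enumerate}
In particular, beams of opposite types never meet during the original time interval $[0,1]$.

\subsection{The induction}
Let $\eta^\flat$ be the component of $\eta$ of type $i\M$. In the units of generation $n$, put
\[
\Theta_n\eta=1_{B(\bd_n,R^{-6})}(D)\Pi_+\eta^\flat.
\]
Fix $n_1>n_0$. In the units of generation $n_1+1$, choose a smooth $g$ of type $i\M$, supported in $|x|\le R^7$, with $\|\Theta_{n_1+1}g\|_2=R^{-B}\ge\frac13\|g\|_2$. A modulated bump function will do. Given generations $u^n,\dots,u^{n_1}$ with sum $\bu$, let $\psi$ and $\psi'$ be the classical solutions with data
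\[
\psi(0)=g+\sum_{k=n}^{n_1}u_c^k,\qquad\psi'(0)=\sum_{k=n}^{n_1}u^k_c.
\]
Put $\eta=\psi-\bu$, $\eta'=\psi'-\bu$ and $\delta_n=\|\Theta_n\eta(t_n)\|_2$. We say that $(H_n)$ holds if both solutions exist on $[0,t_n]$, both potentials have $Z([0,t_k])$ norm at most $R_k^{-0.9B}$ for $n\le k\le n_1$, and
\[
R_n^{-B}\le\delta_n\le R_n^{C_0-B},\quad\sup_{[0,t_n]}\|\eta\|_2\le\delta_n\log^4R_n,\quad\sup_{[0,t_n]}\|\eta'\|_2\le R_n^{-1.2B}.
\]
Clearly $(H_{n_1+1})$ holds, with $\bu=0$, $\psi=Sg$ and $\psi'=0$.

\begin{prop}\label{step}
There are $C_0$ and $\epsilon$ such that, for large $n$, the following holds. If $(H_{n+1})$ is true, then $u^n$ can be chosen so that $(H_n)$ is true. On $[0,t_{n+1}]$, the new solutions are the old ones plus functions supported in $|x|>3t_{n+1}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{nonu}]
Apply Proposition \ref{step} down to $n_0$. Both $\eta$ and $\eta'$ solve an equation of the form
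\begin{equation}\label{eta}
(\partial_t+iH)\eta=i\phi\beta\eta+i\phi\beta\bu.
\end{equation}
The window of generation $k$ lies in $[0,t_k]$. So $(H_{n_0})$, \eqref{lin} and Lemma \ref{quiet} below show that they are small in $X^1([0,t_{n_0}])$. There are no windows for $t\ge t_{n_0}$ or $t\le0$. There, with $R=R_{n_0}$, the same estimates give
\[
\|\phi\|_Z\lesssim R^{-1/4}(1+\|\eta\|_{X^1})+\|\eta\|_{X^1}^2,\qquad\|\eta\|_{X^1}\lesssim o(1)+\|\phi\|_Z(R^{-1/4}+\|\eta\|_{X^1}).
\]
By continuity and Lemma \ref{cont}, both solutions are global. Moreover $\|\phi\|_{Z(\R)}$ and $\|\eta\|_{X^1}$ are small, uniformly in $n_1$.

Now let $n_1\to\infty$. For fixed $k$, the datum $u^k(0)$ stays in a bounded set of Schwartz functions. By \eqref{sum}, a subsequence of $\bu$ converges in $C(\R;\cH^s)$. The functions $\eta,\eta'$ are bounded in $L^\infty\cH^1$. The solutions are supported in $|x|\le1+|t|$. They are equicontinuous in $H^{-2}$, since the nonlinearity is bounded in $L^1$. Hence a subsequence of $(\psi,\psi')$ converges in $C_{\rm loc}(\R;\cH^s)$.

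The limits are strong solutions. They have the same datum because $g\to0$, and this datum is small by \eqref{sum}. The approximating solutions are bounded in $X^s$ by the linear theory. Their $V^2$ bounds pass to the limit, which gives scattering and finite $\mathbf D$ norms. Finally, $(H_n)$ and the last assertion of Proposition \ref{step} give $\|\psi(t_n)-\psi'(t_n)\|_2\ge\frac12R_n^{-B}$ for every $n\ge n_0$. This too passes to the limit.
\end{proof}

\section{Preliminaries for Proposition \ref{step}}\label{s8}

The linearized operator at a background $u$ is
\[
L_u=\partial_t+iH-\cB_u,\qquad\cB_u\eta=i\beta u\,V*\sigma(u,\eta).
\]
Since $\Omega(\eta,i\varphi\beta u)=\frac12\int\varphi\,\sigma(u,\eta)$ for real $\varphi$, we have
\begin{equation}\label{symp}
\tfrac d{dt}\Omega(\eta,h)=\Omega(L_u\eta,h)+\Omega(\eta,L_uh).
\end{equation}
So the propagator $U$ of $L_u$ satisfies $\|U(t,t')\|=\|U(t',t)\|$ on $L^2$. In this section $u$ is a train in standard position, and $\Theta\eta=1_{B(e_1,R^{-6})}(D)\Pi_+\eta^\flat$.

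As in the null frame method \cite{Tat}, we use the flux through null planes:
\[
\|\eta\|_{\rm fl}^2=\|\eta\|_{L^\infty L^2}^2+\sup_c\iint|\bP\eta(t,c-t,x')|^2dx'dt.
\]
If $(\partial_t+iH)\eta=F$, integrating \eqref{charge} over $\{y<c\}$ gives
\begin{equation}\label{flux}
\|\eta\|_{\rm fl}^2\lesssim\|\eta(t_1)\|_2^2+\iint|\eta^\dagger F|.
\end{equation}
Since $\beta$ anticommutes with $\alpha_1$,
\begin{equation}\label{null}
|u^\dagger\beta\eta|\le|u||\bP\eta|+|\bP u||\eta|.
\end{equation}

\subsection{Quiet times}
\begin{lem}\label{quiet}
On an interval $J$ outside the window,
\[
\|V*\sigma(u,\eta)\|_{Z(J)}\le R^{-1/4}\|\eta\|_{X^0},\qquad\|\cI[\phi\beta u]\|_{X^1}\le R^{-1/4}\|\phi\|_{Z(J)}.
\]
The same bounds hold for $R^{-1}p$, where $p$ is a converter, on every interval. In the window the left sides are at most $R^C\|\eta\|_{L^\infty L^2}$ and $R^C\|\phi\|_Z$.
\end{lem}
\begin{proof}
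The claims for converters follow from Proposition \ref{multi}. Those in the window follow from the inequalities of H\"older and Bernstein. For the rest, we first show that a free wave $v$ with $\|v\|_2=1$ satisfies
\begin{equation}\label{q1}
\big\|\|u^\dagger\beta v\|_*\big\|_{L^2(|t|\ge T)}\lesssim R^{-1/3}.
\end{equation}

For $|t|\approx t_0\in[T,R^{40}]$, the train lies in a slab of thickness $\lesssim\ell+t_0R^{-20}$, and $\|u\|_3\lesssim Rt_0^{-1/3}$. By \eqref{flux} and \eqref{null},
\[
\|u^\dagger\beta v\|_{L^2L^{6/5}}\lesssim Rt_0^{-1/3}(\ell+t_0R^{-20})^{1/2}.
\]
These bounds sum to $O(R^{-1/3})$ over dyadic $t_0$.

For $|t|\ge R^{40}$ we have $\|u\|_{L^2L^\infty}\lesssim R^{-17}$. This handles output frequencies $|\xi|\ge R^{-15}$. For smaller $\xi$, Lemma \ref{nonres} handles equal signs. For opposite signs, the $\zeta_1$-derivative of the time frequency $E(\zeta)+E(\zeta+\xi)$ has size about $2$. Also $|\widehat u(\zeta)|^2\lesssim\ell R^{20}$, and $\widehat u$ is supported in $|\zeta'|\lesssim R^{-10}$. Plancherel in $t$ and Cauchy--Schwarz on the level sets give $\int|\widehat{u^\dagger\beta v}(t,\xi)|^2dt\lesssim\ell$. Since $\int_{|\xi|\le R^{-15}}\ell|\xi|^{-2}d\xi\lesssim R^{-1}$, this proves \eqref{q1}.

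In the original variables $\|u\|_{L^2L^\infty}\lesssim\lambda$. So the interpolation result quoted in Section \ref{s3} extends \eqref{q1} to $V^2$ at the cost of $\log\lambda$. Frequencies $\nu\ge\lambda^2$ of $v$ contribute only $\lambda/\nu$. Summation over the remaining frequencies, with logarithmic weights, costs a power of $\log\lambda\approx\log R$. This gives the first bound, and the second follows by duality.
\end{proof}

In particular, $U(t,t')=S(t-t')+O(R^{-1/2})$ on intervals outside the window.

\subsection{Growth is visible in the outgoing wave}
\begin{lem}\label{obs}
If $L_u\eta=F$ on $[t_1,t_2]\subset[-T,T]$, then
\[
\sup_t\|\eta\|_2\le\log^3R\,\big(\|\eta(t_1)\|_2+\|F\|_{L^1L^2}+\|\Theta\eta(t_2)\|_2\big).
\]
The same holds with $t_1$ and $t_2$ interchanged.
\end{lem}
\begin{proof}
Put $d_j(\eta)=|u_j^\dagger\beta\eta|$ and
\[
\nu_j(\eta)=\ell^{-1/2}\|\bP\eta\|_{L^2(\Sigma_j)}+R^{-4}\|\eta\|_{L^\infty L^2}\lesssim\|\eta\|_{\rm fl}.
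\]
By \eqref{pulse} and \eqref{null}, the norms of $d_j$ in $L^2_{t,x_1}L^1_{x'}$ and in $L^2_{t,x}$ are bounded by $Cm^{1/2}\nu_j$ and $CR^{-10}m^{1/2}\nu_j$ respectively. Use the second bound for the part of $V$ in $|x|\le R^{10}$. Use the first for the remaining part, which is $\lesssim(R^{10}+|x_1|)^{-1}$. The slabs have width $2\ell$ and are $\ell$ apart, so
\begin{equation}\label{matrix}
\iint d_j(\eta)\,V*d_k(\eta')\lesssim\nu_j(\eta)\nu_k(\eta')\cdot\begin{cases}K,&j=k,\\m,&j\ne k.\end{cases}
\end{equation}

Write $\eta=\eta_0+\sum_j\eta_j$. Here $\eta_0$ carries the datum and $F$, while $\eta_j=\cI[i\varphi\beta u_j]$ with $\varphi=V*\sum_k\sigma_k$ and $\sigma_k=\sigma(u_k,\eta)$. Let $r_j=\|\eta_j\|_{\rm fl}$. Errors that are negligible compared with $\sum r_j$ will be absorbed, and we omit them.

The coordinate $y$ does not decrease along causal curves, so $\eta_j$ does not reach $\Sigma_k$ for $k<j$. Also $\eta_k$ has the type of $u_k$. Hence $\sigma_k=\sigma(u_k,\sum_{j<k}\eta_j)$. Let $\varsigma=\|\|\sigma_N\|_*\|_{L^2_t}$ and $r=\sum_{k\le N-2}r_k$. Apply \eqref{flux} and \eqref{matrix}. For the term with $\sigma_N$, use $\||g|\|_{\mathcal E}=\|g\|_{\mathcal E}$ for real $g$. This gives
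\[
r_j\lesssim K\sum_{k<j}r_k+mr+K^{1/2}\varsigma,\qquad\text{hence}\qquad r_j\lesssim K^j(r_0+\varsigma)+K^{j-1}mr.
\]
Since $mK^{N-3}=A_0/K\to0$, we can absorb $r$. We obtain $\sum r_j\lesssim K^N(r_0+\varsigma)$.

Next use Duhamel's formula backward from $t_2$. Sources in $\Sigma_j$, $j<N$, do not reach $\Sigma_N$ backward in time. The source in $\Sigma_N$ has the type of $u_N$. So $\sigma_N=\sigma(u_N,v)$ with $v=S(t-t_2)\eta^\flat(t_2)$, up to an error $O(K^{1/2}\|F\|_{L^1L^2})$. Split $v$ into three parts.
\begin{itemize}
\item The part with spectrum outside $B(\pm e_1,R^{-6})$ produces frequencies $\gtrsim R^{-6}$. By the $L^2$ bound for $d_N$ it contributes $O(R^{-4}\|v\|_2)$.
\item The part $\Theta v$ and its charge conjugate contribute $O(K^{1/2}\|\Theta v\|_2)$.
\item The rest moves to the left and has $\|\bP\,\cdot\|_2\lesssim R^{-6}\|v\|_2$. So for it $\nu_N\lesssim R^{-1/2}\|v\|_2$.
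\end{itemize}
Since $K^{N+1}\lesssim\log^2R$, the lemma follows. Backward in time the order of the pulses is reversed. The pulse $u_1$, which also has type $\M$, then plays the role of $u_N$.
\end{proof}

\subsection{Instability}
\begin{lem}\label{inst}
The constant $A_0$ can be chosen so that, for $\tau=1$, every $A$ and all $R\ge R(A)$, we have $\sup_{|t|,|t'|\le T}\|U(t,t')\|>R^A$.
\end{lem}
\begin{proof}
\emph{A transport model.} Let $T_1=\ell\log^2R$ and $\cK\varphi=V*\sigma(u,\cI[i\varphi\beta u])$, acting on $L^2([0,T_1];\mathcal E)$. Define $\cK_0$ in the same way, with $u^0=\sum u_j^0$ in place of $u$ and $e^{-t\alpha_1\partial_1}$ in place of $S(t)$.

The map $\varphi\mapsto\varphi u$ from $\mathcal E$ to $L^2$ has norm $\lesssim\|u\|_3\lesssim R^{-17/3}$. On frequencies above $\nu=R^{-17/2}$ its norm is $\lesssim\nu^{-1}\|u\|_\infty\lesssim R^{-17/2}$. The same bounds hold for the adjoint map and for $u^0$. On frequencies within $2\nu$ of $\pm e_1$, the two propagators differ by $O(\nu+T_1\nu^2)$. Finally $\|u-u^0\|_3\lesssim R^{-5-17/3}$. So the time kernels of $\cK$ and $\cK_0$ differ by $O(R^{-14-1/6})$, and
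\begin{equation}\label{KK}
\|\cK-\cK_0\|\le R^{-1/7}.
\end{equation}
This also holds with a decaying exponential weight in time.

\emph{The symbol of the model.} In the coordinates $(t,y,x')$, the operator $\cK_0$ is a causal convolution in time with memory $O(\ell)$. We complexify it and compute its symbol $\cK_0(z)$ on $e^{2zt}\varphi(y,x')$, for $0\le\operatorname{Re}\ell z\le2$.

Since $\alpha_1\beta\mathbf e=\beta\mathbf e$, the wave emitted by the $j$th pulse moves to the right. Behind that pulse it equals $e^{z(t-x_1)}\mathsf E_j(x')\,i^j\beta\mathbf e$, where
\[
\mathsf E_j=\tfrac12m^{1/2}\mathsf F_R\int a_je^{zy}\varphi\,dy.
\]
In the $k$th pulse, $k>j$, it creates the density $2s_{kj}m^{1/2}a_k\mathsf F_R\mathsf E_je^{z(2t-y)}$. Here $s_{kj}=\operatorname{Re}i^{j-k+1}$, so $s_{j+1,j}=1$.

Thus $\cK_0(z)$ factors through $(\mathsf E_j)\in L^2(\R^2)^{N-1}$, and both factors have norm $O(K^{1/2})$. Their product in the other order is
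\[
(\mathbf T\mathsf E)_j=m\sum_k\cM_{jk}\sum_{l<k}s_{kl}\mathsf E_l,
\]
where $\cM_{jk}$ has kernel
\[
\mathsf F_R(x')\mathsf F_R(\tilde x')\iint a_j(y)a_k(\tilde y)e^{z(y-\tilde y)}V(y-\tilde y,x'-\tilde x')\,dyd\tilde y.
\]
In the Hilbert--Schmidt norm, $\|\cM_{jj}\|\lesssim\log R$. For $j\ne k$, integration by parts gives $\|\cM_{jk}\|\lesssim\langle\ell\operatorname{dist}(z,\pm i)\rangle^{-1}$.

Conjugate $\mathbf T$ by $\operatorname{diag}(K^j)$. Up to $O(1/K)$ it becomes a cyclic matrix. Its entries are $\cM_{jj}/\log R$ in the positions $(j,j-1)$, and $A_0\cM_{1N}$ in the position $(1,N-1)$.

Let $z=\pm i+\zeta/\ell$, rescale $x'$ by $R^{10}$, and let $\Pi$ be the projection onto $\mathsf F$. Only the non-oscillating part $\frac14$ of $\cos y\cos\tilde y\,e^{\pm i(y-\tilde y)}$ survives as $R\to\infty$. Locally uniformly in $\zeta$,
\[
\cM_{jj}/\log R\to c_1\Pi,\qquad\cM_{1N}\to\mathsf k(\zeta)\Pi.
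\]
Here $c_1=\|a\|_2^2/2\pi$ and
\[
\mathsf k(\zeta)=\frac1{16\pi}\iint a(y)a(\tilde y)\frac{e^{-\zeta(3N-3+\tilde y-y)}}{3N-3+\tilde y-y}\,dyd\tilde y.
\]
Choose $A_0$ so that $A_0c_1^{N-2}\mathsf k(1)=1$. The entire function $1-A_0c_1^{N-2}\mathsf k$ has finitely many zeros in $0\le\operatorname{Re}\zeta\le2$. Pick $\gamma\in(0,\frac12)$ so that none has real part $\gamma$. We draw two conclusions for large $R$.

First, $\|(1-\cK_0(z))^{-1}\|\lesssim\log^2R$ on the line $\operatorname{Re}\ell z=\gamma$.

Second, the conjugated $(1-\mathbf T)^{-1}$ is bounded on a small circle around $\zeta=1$, but it cannot be bounded at $\zeta=1$. By the maximum principle it has a singular point $z_0$ inside the circle. As $\mathbf T$ is compact, $1-\cK_0(z_0)$ is not surjective.

\emph{Conclusion.} Suppose that $\|U\|\le R^A$ throughout the window. Given $\varphi_0\in\mathcal E$, let $\varphi_1=1_{[0,\ell]}(t)e^{2z_0t}\varphi_0$. Solving $L_u\eta=i\varphi_1\beta u$ with zero datum gives a solution of $(1-\cK)\varphi=\varphi_1$ on $[0,T_1]$ with $\|\varphi\|\le R^{A+C}\|\varphi_1\|$. Extend $\varphi$ by zero. Let $\|\cdot\|_\gamma$ be the $L^2\mathcal E$ norm with weight $e^{-2\gamma t/\ell}$. By \eqref{KK},
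\[
(1-\cK_0)\varphi=\varphi_1+r,\qquad\|r\|_\gamma\le R^{-1/7}\|\varphi\|_\gamma+e^{-2\gamma\log^2R}R^{A+C}\|\varphi_1\|_\gamma,
\]
and $r$ is supported in $t\ge0$. The first conclusion and Plancherel's theorem give $\|\varphi\|_\gamma\lesssim\log^2R\,\|\varphi_1\|_\gamma$. Now take the Laplace transform at $z_0$. It shows that every $\varphi_0$ lies within $R^{-1/8}\|\varphi_0\|$ of the range of $1-\cK_0(z_0)$, with a uniformly bounded preimage. By iteration this operator is surjective, which is a contradiction.
\end{proof}

\subsection{Test solutions}
Let $R^{1/(2\epsilon)}\le G\le R^{2/\epsilon}$. By Lemma \ref{inst} and continuity, we can choose $\tau$ so that
\[
\sup_{|t|,|t'|\le T}\|U(t,t')\|=G.
\]
We call this a train of \emph{gain} $G$. Split $\cB_u=\cB^{\rm lo}+\cB^{\rm hi}$ according to whether the frequency of $\sigma(u,\eta)$ is below or above $R^{-6}$. By \eqref{pulse}, $\|\cB_u\|\le1$ and
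\begin{equation}\label{hi}
\int_\R\|\cB^{\rm hi}\|\,dt\lesssim R^{12}\int_\R\|u\|_\infty^2dt\lesssim R^{-2}.
\end{equation}
A \emph{test solution} is a solution of $L_uh=0$ on $[-3\rho,t_0]$ with $h(t_0)=i\varphi\beta u(t_0)$. Here $|t_0|\le T$, and $\varphi$ is real, has spectrum in $B(0,R^{-6})$ and satisfies $\|\varphi\|_{\mathcal E}=1$. We put $h_*=S(t+\rho/2)h(-\rho/2)$. For a small constant $c_2$, fixed in Lemma \ref{conv}, define
\[
\cW f(x,\xi)=\big(\chi((D-\xi)/c_2)\Pi_+f^\flat\big)(x).
\]

\begin{lem}\label{test}
Every test solution satisfies $\|\partial_{t,x}^\alpha h\|_2\lesssim_\alpha G$, and the factor $G$ can be omitted at $t=t_0$. Up to negligible errors, $h$ and $h_*$ have bounded spectrum and are concentrated within $(\rho+|t|)R^{-5}$ of the axis. Moreover, some test solution satisfies
\[
|\cW[h_*(-\rho)](x_4,e_1)|\ge R^{-C}G\quad\text{at a point with }|x_4+\rho e_1|\le\rho R^{-4}.
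\]
\end{lem}
\begin{proof}
We have $\|h\|_2\lesssim G$ by Lemma \ref{quiet}. Expand
\[
h=\sum_{k\ge0}(\cI\cB^{\rm hi})^k\big(S(t-t_0)h(t_0)+\cI\cB^{\rm lo}h\big).
\]
By \eqref{hi}, the $k$th term is $O((CR^{-2})^kG)$. Its spectrum lies within $(k+2)R^{-6}$ of $\{je_1:j\text{ odd},\ |j|\le2k+1\}$. This gives the spatial derivative bounds, and the equation gives the time derivatives. Each term is a superposition of free waves emitted from the train. So \eqref{loc} gives the concentration near the axis.

Choose $t'<t$ in the window with $\|U(t',t)\|=G$. Insert $\cB^{\rm lo}+\cB^{\rm hi}$ in
\[
U(t',t)=S(t'-t)+\int_t^{t'}U(t',t_0)\cB_u(t_0)S(t_0-t)\,dt_0.
\]
By \eqref{hi}, some test solution has $\sup_{[-T,t_0]}\|h\|_2\gtrsim G/T$. Lemma \ref{obs}, used backward, bounds this supremum by $2\log^3R\,\|\Theta h(-T)\|_2$.

By Lemma \ref{quiet}, $h_*=S(t+T)h(-T)+O(R^{-1/2}\|h(-T)\|_2)$. The function $h(-T)$ is concentrated in $|x|\le CT$, and its spectrum near $e_1$ lies within $R^{-5}$ of $e_1$. Hence $\cW[h_*(-\rho)](\cdot,e_1)$ has $L^2$ norm at least $\frac12\|\Theta h(-T)\|_2$ on the ball $B(-\rho e_1,\rho R^{-4})$. The last claim follows.
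\end{proof}

\subsection{Frequency conversion}
For free waves $p,f,h$ put
\[
Q_p(f,h)=\iint_{\R^{1+3}}\sigma(p,f)\,V*\sigma(p,h).
\]
For a converter $p$, \eqref{bil} gives $|Q_p|\lesssim\log^2R\,\|f\|_2\|h\|_2$.

\begin{lem}\label{conv}
Let $|\xi_1|\approx\rho$ and $|\xi_4|=1$, and let the angle between them lie in $[1,2]$. There are four converters $p$ with direction $\xi_1/|\xi_1|$ such that, for all free waves $f,h$,
\[
|\cW[f(0)](0,\xi_1)|\,|\cW[h(0)](0,\xi_4)|\le R^C\max_p\sup_{|y_1|,|y_2|\le R}|Q_p(f(\cdot+y_1),h(\cdot+y_2))|,
\]
up to a negligible multiple of $\|f\|_2\|h\|_2$.
\end{lem}
\begin{proof}
Write $E_j=E(\xi_j)$ and $k_j=(E_j,\xi_j)$. The set of $\xi_2$ for which $k_2+k_3=k_1+k_4$ can be solved is the boundary of a convex body, and it contains $\xi_1$ and $\xi_4$. So we can choose a solution with $E_2=2E_3$. The Minkowski products satisfy
\[
k_2\cdot k_3=k_1\cdot k_4,\qquad k_1\cdot k_2=k_3\cdot k_4,\qquad k_1\cdot k_3=k_2\cdot k_4.
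\]
It follows that the angles between $\xi_1,\xi_2,\xi_3$ are all $\approx\rho^{-1/2}$. For a small constant $c_0$ let
\[
p=p_++\mathcal Cp_+,\qquad\widehat p_+(0,\zeta)=\rho^{-3/4}\sum_{j=2,3}\chi\Big(\frac{\zeta-\xi_j}{c_0\sqrt\rho}\Big)\Pi_+(\zeta)\mathbf a_j,
\]
where $\mathbf a_j$ runs through an orthonormal basis of the range of $\Pi_+(\xi_j)$. The concentration property follows from \eqref{loc}.

Take the Fourier transform of $Q_p(f(\cdot+y_1),h(\cdot+y_2))$ in $(y_1,y_2)$, at a point $(\xi,\xi')$ with $|\xi-\xi_1|,|\xi'-\xi_4|\le3c_2$. Conservation of momentum forces the two factors $p$ to have frequencies $\zeta_2$ near $\xi_2$ and $\zeta_3=\xi+\xi'-\zeta_2$ near $\xi_3$. Conservation of energy then forces $f$ and $h$ to have positive energy.

Let $\mathbf f$ and $\mathbf h$ be the values of $\Pi_+\widehat{f^\flat}(0,\xi)$ and $\Pi_+\widehat{h^\flat}(0,\xi')$. The transform is the integral of
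\begin{equation}\label{amp}
\widehat V(\zeta_3-\xi')\big(\mathbf a_2^\dagger\Pi_+(\zeta_2)\beta\mathbf f\big)\big(\mathbf a_3^\dagger\Pi_+(\zeta_3)\beta\mathbf h\big)+(2\leftrightarrow3)
\end{equation}
against a constant times the two cutoffs and $\delta(E(\xi)+E(\xi')-E(\zeta_2)-E(\zeta_3))\,d\zeta_2$. The four choices of $p$ make it a $4\times4$ matrix $\cM(\xi,\xi')$ applied to $\mathbf f\otimes\mathbf h$.

The operator $\Pi_+(\xi_j)\beta\Pi_+(\xi_l)$ is $\big((k_j\cdot k_l+\lambda^{-2})/2E_jE_l\big)^{1/2}$ times an isometry between the ranges. So at the central frequencies each of the two terms of \eqref{amp} is a multiple of a unitary matrix. The multiples are $\approx\rho^{-5/2}$, and their ratio tends to $E_2/E_3=2$. Hence the sum is invertible.

Use the variables $(\zeta_2-\xi_2)/\sqrt\rho$, $\xi$ and $\xi'$. In them, $\rho^{5/2}$ times \eqref{amp} has bounded derivatives, and so does the argument of $\delta$. The gradient of that argument in the first variable has size $\approx1$. Choose $c_0$ small and then $c_2\ll c_0$. Then $\cM$ is invertible, and all derivatives of $\cM^{-1}$ are $O(R^C)$.

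Multiply by $\chi((\xi-\xi_1)/c_2)\chi((\xi'-\xi_4)/c_2)\cM^{-1}$ and integrate. This expresses $\cW[f(0)](0,\xi_1)\otimes\cW[h(0)](0,\xi_4)$ as an integral of the four functions $Q_p(f(\cdot+y_1),h(\cdot+y_2))$ against kernels of size $O(R^C\langle|y_1|+|y_2|\rangle^{-k})$. The lemma follows.
\end{proof}

\section{Proof of Proposition \ref{step}}\label{s9}

We use the units of generation $n$. Put $\delta=\delta_{n+1}$, $t_*=R^5$ and $G=R^{C_1-B}/\delta$, with $C_1$ to be chosen. By $(H_{n+1})$,
\[
R^{1/\epsilon-2C_0}\le G\le R^{1/\epsilon+C_1}.
\]

\subsection{A priori bounds}
The following applies to both solutions, with or without generation $n$. We argue by continuity under the assumption
\begin{equation}\label{boot}
\|\phi\|_{Z([0,t])}\le R^{-0.9B},\qquad t_{n+1}\le t\le3\rho.
\end{equation}
By Lemma \ref{cont}, the solution exists as long as \eqref{boot} holds. From \eqref{eta}, Lemma \ref{quiet} and $(H_{n+1})$ we get $\|\eta\|_{X^1}\le R^{C-0.9B}$. The density $\bu^\dagger\beta\bu$ is negligible, because beams of opposite types do not meet. Put $\phi_1=V*\sigma(\bu,\eta)$. After time $t_{n+1}$, Proposition \ref{multi} and Lemma \ref{quiet} give
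\begin{equation}\label{N}
L_\bu\eta=\cN:=i\phi\beta\eta+i(\phi-\phi_1)\beta\bu,\qquad\|\phi-\phi_1\|_Z+\|\cI\cN\|_{X^0}\le R^{-1.5B}.
\end{equation}
On an interval that starts at $t'\ge t_{n+1}$ and avoids the new window, Lemma \ref{quiet} gives
\begin{equation}\label{free}
\|\eta-S(t-t')\eta(t')\|_{X^0}+\|\phi_1\|_Z\lesssim R^{-1/4}\|\eta(t')\|_2+R^{-1.5B}.
\end{equation}
So \eqref{boot} improves on such an interval whenever $\|\eta(t')\|_2\le R^{-0.95B}$.

\subsection{Choice of the new generation}
By \eqref{free}, the old solutions extend to time $t_*$. Let $f=S(t-t_*)\eta^{\rm old}(t_*)$. Then
\[
f=S(t-t_{n+1})\eta^{\rm old}(t_{n+1})+O(R^{-1/5}\delta),
\]
and $\eta^{\rm old}(t_{n+1})$ is concentrated in $|x|\le CR$. By \eqref{loc}, the transform $\cW$ of the main term at time $\rho$ is concentrated in $|x-\rho\xi/|\xi||\le R^2$, for $|\xi|\approx\rho$. Plancherel's theorem in $(x,\xi)$ now yields a point $(x_*,\xi_1)$ with
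\[
|\cW[f(\rho)](x_*,\xi_1)|\ge R^{-C}\delta,\qquad|x_*-\rho v|\le R^2,\qquad|v-\bd_{n+1}|\le R^{-5},
\]
where $v=\xi_1/|\xi_1|$ and $|\xi_1|\approx\rho$.

Take a train of gain $G$, rotated to the direction $\bd_n$, and the distinguished test solution of Lemma \ref{test}. Apply Lemma \ref{conv} with $\xi_4=\bd_n$ to obtain $p,y_1,y_2$. Centre the converter at $x_P=x_*+y_1$ and the train at $x_F=x_P-x_4-y_2$. These positions are admissible, and
\begin{equation}\label{Q}
|Q_p(f,h_*)|\ge R^{-C}G\delta.
\end{equation}
We keep both values of $\mathtt a$ for now.

On $[0,t_*]$, evolve the truncated new beams by the linear equation with the old potential. Each keeps its type. By (G3) and finite speed of propagation, their supports stay disjoint from each other and from the old solution. So they add exactly nothing to $\psi^\dagger\beta\psi$, and the sum is the new solution. This proves the last assertion of Proposition \ref{step}.

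On the new beams the old potential is $O(R^{-50}\|\eta^{\rm old}\|_2)$, up to a negligible error. Therefore
\begin{equation}\label{ins}
\eta=\eta^{\rm old}+\eta^{\rm tr}+\eta^p\quad\text{on }[0,t_*],
\end{equation}
where the last two terms are $O(R^{-40}\sup\|\eta^{\rm old}\|_2)$ up to negligible errors. They are concentrated near the train and near the converter respectively. The term $\eta^{\rm tr}$ does not depend on $\mathtt a$, and $\eta^p$ has type $\M$. The same decomposition holds for $\eta'$.

\subsection{Approximate solutions}
Let $h$ be any test solution of the new train $u$, with final time $t_0$, and put $\phi_h=V*\sigma(u,h)$. We correct $h$ to an approximate solution for $L_\bu$ on $[t_*,t_0]$.

Let $\mathsf b$ be an old beam or $\mathtt ap$. It has frequency $\Lambda\gtrsim\rho$. We claim that there is $\zeta_{\mathsf b}$, of the type of $\mathsf b$, such that
\begin{equation}\label{adi}
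(\partial_t+iH)\zeta_{\mathsf b}=i\phi_h\beta\mathsf b+\text{negligible},\quad\|\zeta_{\mathsf b}\|_2\lesssim G\|\mathsf b\|_2,\quad\|\zeta_{\mathsf b}(t_0)\|_2\lesssim\rho^{-1}\|\mathsf b\|_2.
\end{equation}
Moreover, $\zeta_{\mathsf b}$ is concentrated within $R_{\mathsf b}/\Lambda$ of the concentration set of $\mathsf b$, where $R_{\mathsf b}$ is the parameter of its generation.

By (G1) and Lemma \ref{test}, on $\mathsf b$ we may replace $\phi_h$ by $\int e^{ix\cdot\theta}\varphi(t,\theta)\,d\theta$, where
\[
\int\langle\rho\theta\rangle^k|\partial_t^j\varphi|\,d\theta\lesssim_{j,k}G/\rho.
\]
The factor $G$ can be omitted at $t_0$, and we may discard $|\theta|>1$. Put $\varpi_\pm=\pm E(\xi+\theta)-E(\xi)$ and
\[
q=i\int_{t_0}^te^{-i(t-t')\varpi_+}\varphi(t',\theta)\,dt'\;\Pi_+(\xi+\theta)\beta+\sum_{j<k}\frac{(i\partial_t)^j\varphi}{\varpi_-^{j+1}}\,\Pi_-(\xi+\theta)\beta.
\]
The function $\int e^{ix\cdot\theta}q(t,\theta,D)\Pi_+\mathsf b\,d\theta$ solves the equation with source $i\phi_h\beta\Pi_+\mathsf b$, up to $O(G\Lambda^{-k}\|\mathsf b\|_2)$ and negligible errors. We have $|t-t'|\le3\rho$ and $|\partial_\xi^\alpha\varpi_+|\lesssim|\theta|\Lambda^{-|\alpha|}$. Hence $\int|\partial_\xi^\alpha q|\,d\theta\lesssim G\Lambda^{-|\alpha|}$, and the operator has kernel $O(G\Lambda^3\langle\Lambda(x-\tilde x)\rangle^{-k})$. Adding the charge conjugate with the appropriate sign proves the claim.

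Next let $\mathsf w$ solve
\[
(\partial_t+iH)\mathsf w=i\mathtt a^2\beta p\,V*\sigma(p,h),\qquad\mathsf w(t_0)=0,
\]
and set $\tilde h=h+\sum_{\mathsf b}\zeta_{\mathsf b}+\mathsf w$. We check that $L_\bu\tilde h$ is negligible in $L^1([t_*,t_0];L^2)$.
\begin{itemize}
\item By (G2) and Lemma \ref{test}, $h$ does not meet the old beams.
\item No $\zeta_{\mathsf b}$ meets a beam of the opposite type.
\item The density $\sigma(p,h)$ is concentrated within $C\rho R^{-4}$ of $(\rho,x_P)$, and its frequencies are $\gtrsim\rho$. So $V*\sigma(p,h)$ is concentrated there too, and it is negligible on the train and on the old beams.
\item The wave $\mathsf w$ has type $\M$, so it interacts only with pulses. It is concentrated in the causal past of its source. This set misses the new train, which is at distance about $3\rho-t$ from $x_P$. By (G3) it also lies in $\{t-x\cdot v\le R^4\}$, which contains no old pulse for $t\ge t_*$.
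\end{itemize}
So $\sigma(\bu,\tilde h)=\sigma(u,h)+\mathtt a\sigma(p,h)$ up to negligible errors. The resulting sources are exactly those of $h$, the $\zeta_{\mathsf b}$ and $\mathsf w$. The sums over old beams converge by \eqref{sum}.

The function $\tilde h$ solves the free equation with a source of size at most $R^CG$ in $L^1L^2$. Hence $|\int\Omega(\cN,\tilde h)\,dt|\le R^CG\|\cI\cN\|_{L^\infty L^2}$. By \eqref{symp} and \eqref{N},
\begin{equation}\label{pair}
\Omega(\eta,\tilde h)(t_0)=\Omega(\eta,\tilde h)(t_*)+O(R^{-1.4B}).
\end{equation}
We also have $\|\tilde h(t_*)\|_2\le R^CG$ and $\|\tilde h(t_0)-h(t_0)\|_2\lesssim\rho^{-1}$.

\subsection{Upper bound}
Let $\nu=\|\eta(t_*)\|_2+R^{-1.4B}$. By \eqref{free}, $\|\eta\|_2\lesssim\nu$ up to the start of the window. Let $M$ be the supremum of $\|\eta\|_2$ over the part of the window covered by \eqref{boot}. There we write
\[
\eta=\tilde\eta+\bar\eta,\qquad\tilde\eta=\cI[i\phi_1\beta u],
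\]
with the integral taken from the start of the window.

The wave $\tilde\eta$ stays within $CT$ of $x_F$, so it does not meet the other beams. By (G1), the potential $V*\sigma(u,\eta)$ is $O(M/\rho)$ on the other beams, and $V*\sigma(\bu-u,\eta)$ is $O(M/\rho)$ on the train. Apply Lemma \ref{quiet} to $\bu-u$ and use \eqref{N}. Since $T^2/\rho=R^{-50}$, we get
\begin{equation}\label{win}
\|\bar\eta\|_{X^0}\lesssim\nu+TM/\rho,\qquad\|L_u\tilde\eta\|_{L^1L^2}\lesssim T\nu+R^{-50}M.
\end{equation}
Taking the supremum over test solutions in \eqref{pair} gives
\[
\|\cB^{\rm lo}\eta(t_0)\|_2\lesssim\sup_h|\Omega(\eta,h)(t_0)|\lesssim R^CG\nu+M/\rho.
\]
Insert this, \eqref{hi} and \eqref{win} in
\[
\tilde\eta=\cI\big[L_u\tilde\eta+\cB^{\rm hi}\tilde\eta+\cB^{\rm lo}\eta-\cB^{\rm lo}\bar\eta\big].
\]
We obtain $M\lesssim R^CG\nu+R^{-2}M$. With Lemma \ref{quiet} and \eqref{win}, it follows that in the window
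\begin{equation}\label{up}
M+\|\phi_1\|_Z\le R^CG\nu.
\end{equation}

For $\psi$ we have $\nu\le\delta\log^5R$, so the right side of \eqref{up} is at most $R^{C+C_1-B}$. For $\psi'$ we have $\nu\lesssim R^{-1.2B(1+\epsilon)}$, so it is at most $R^{C+C_1-0.2/\epsilon-1.2B}$. For small $\epsilon$, these bounds and \eqref{free} improve \eqref{boot} on all of $[0,3\rho]$. They also give the bound for $\eta'$ in $(H_n)$.

\subsection{Lower bound}
Take the distinguished test solution, and compare the values of $\Omega(\eta,\tilde h)(t_*)$ for $\mathtt a=R^{-1}$ and $\mathtt a=0$. Use \eqref{ins}. The pairing of $\eta^p$ with $\zeta_{\mathtt ap}+\mathsf w$ vanishes by type. All other terms that depend on $\mathtt a$ pair functions concentrated on disjoint sets, with one exception. So up to negligible errors the difference is
\[
\Omega(\eta^{\rm old},\mathsf w)(t_*)=-\tfrac12R^{-2}\int_{t_*}^{t_0}\!\int\sigma(p,f)\,V*\sigma(p,h).
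\]
Near $(\rho,x_P)$ we have $h=h_*$ up to a negligible error, since waves emitted backward by the train at times $t\le3\rho/2$ do not reach that region. Elsewhere $\sigma(p,h)$ and $\sigma(p,h_*)$ are negligible, by Lemma \ref{test} and \eqref{loc}. The latter also gives rapid decay in $t$. So the integral equals $Q_p(f,h_*)$ up to a negligible error.

By \eqref{Q} and \eqref{pair}, one of the two values of $\mathtt a$ gives
\[
M\gtrsim|\Omega(\eta,\tilde h)(t_0)|\ge R^{-C}G\delta=R^{C_1-C-B}.
\]
Fix that value. For small $\epsilon$ we then have $M\ge RT\nu$. Apply Lemma \ref{obs} to $\tilde\eta$ and use \eqref{win}. This gives
\[
M\lesssim\log^3R\,\|\Theta_n\eta(2\rho+T)\|_2.
\]
By \eqref{free}, it follows that $\sup_{[0,3\rho]}\|\eta\|_2\le\delta_n\log^4R$. Together with \eqref{up} we have
\[
R^{C_1-C-B}\le\delta_n\le R^{C_1+C-B},
\]
where $C$ does not depend on $C_0$, $C_1$ or $\epsilon$. Take $C_1=C$ and $C_0=2C$, and then $\epsilon$ small. This proves $(H_n)$. \qed

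\end{document}
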